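\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\title{When do equivariant harmonic maps depend real analytically on the representation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{M}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1, #2}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}
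\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\maketitle

\begin{abstract}
We characterise the real analytic curves of representations $(\rho_t)_t$ along which equivariant harmonic maps into a symmetric space can be chosen real analytically. No properness or non-degeneracy is assumed. Such a choice exists near $t=0$ if and only if harmonic maps stay bounded along one sequence of non-zero parameters tending to $0$, and if and only if the curve is completely reducible modulo $t^k$ for every $k$. With several parameters the criterion holds after blowing up the parameter space. Without blowing up, no criterion in terms of the representations alone exists.
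\end{abstract}

\section{Introduction}

This article gives a necessary and sufficient condition for equivariant harmonic maps to vary real analytically with the representation. Let $M$ be a closed connected manifold with universal cover $\tM$ and fundamental group $\Gamma$, and let $X=G/K$ be the symmetric space of a real reductive group. Corlette (\cite{Corlette}) showed that, for any Riemannian metric on $M$, a representation $\rho\colon\Gamma\to G$ admits an equivariant harmonic map $\tM\to X$ exactly when it is reductive. We look for the counterpart of this theorem for real analytic families $(g_t,\rho_t)_t$ of metrics and representations.

Building on work of Eells and Lemaire (\cite{EellsLemaire}), Slegers proved in \cite{Slegers} that a real analytic family of harmonic maps exists near $t=0$ if the representations act uniformly freely and properly, $\rho_0$ is reductive, and its centraliser has no non-trivial semisimple elements. Results without the properness assumption were obtained by To\v{s}i\'c (\cite{Tosic}) in the smooth category, and by Hu, Sun, Yang and Zuo (\cite[Theorem B.1]{HSYZ}), who show that the relative non-Abelian Hodge correspondence is real analytic near smooth points. Azam and Rayan asked in \cite{AR1} whether harmonic metrics can be chosen regularly in families of polystable Higgs bundles or semisimple flat bundles. In \cite{AR2} they treat stable families and families that split locally into stable ones with constant decomposition type. They also give real analytic families of polystable Higgs bundles with no continuous harmonic metric. The remaining difficulty is at points where the centraliser jumps. There Spinaci (\cite{Spinaci}) has shown that harmonic maps always deform to first order and that obstructions appear at second order.

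Our main result (Theorem~\ref{thm:main}) settles the problem for real analytic curves of representations. A real analytic family of harmonic maps exists near $t=0$ if and only if, for each $k$, the representation over $\R[t]/(t^k)$ given by Taylor expansion is completely reducible. For $k=1$ this is Corlette's condition. The criterion does not involve the metrics, and only finitely many $k$ have to be checked. When it fails, the harmonic maps for $t\neq0$, if they exist, all escape to infinity as $t\to0$. So there is no intermediate regularity between boundedness and real analyticity.

For an arbitrary parameter space the criterion holds along all arcs if and only if the harmonic maps become real analytic after blowing up (Theorem~\ref{thm:several}). This cannot be improved: one family of representations can have real analytic harmonic maps for one metric on $M$ and no continuous ones for another (Proposition~\ref{prop:example}). We also determine when \emph{every} harmonic map for $\rho_0$ extends to a real analytic family (Theorem~\ref{thm:persist}); this contains the main theorem of \cite{Slegers}. Finally, if conjugation and a change of parameter are allowed, then reductivity is the only hypothesis needed (Corollary~\ref{cor:general}).

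The form of these results is modelled on the perturbation theory of symmetric matrices, where eigenvectors are real analytic along curves by a theorem of Rellich, and after blowing up by a theorem of Kurdyka and Paunescu (\cite{KP}; see \cite{PR} for a survey). The proofs use the moment map formalism of \cite{Corlette,Donaldson} and a convexity argument in the style of Kempf and Ness (\cite{KN}). That the second order obstruction is governed by a minimisation problem of this kind was found in \cite[Theorem C]{Spinaci}. Our induction over a decreasing chain of stabilisers is akin to Kirwan's partial desingularisation (\cite{Kirwan}).

\section{Statement of the results}
We begin with conventions and some standard facts.

\subsection{Harmonic maps}
Let $G\subset\GL(n,\R)$ be an open subgroup of a real algebraic group, and assume that $G$ is stable under transposition. This covers the semisimple groups considered in \cite{Slegers}, since these act on their symmetric spaces through the adjoint representation. We put $K=G\cap\mathrm{O}(n)$ and identify $X=G/K$ with $\{aa^T\mid a\in G\}$, with action $a\cdot x=axa^T$ and base point $o=1$. It is a complete totally geodesic submanifold of the space $X_n$ of all positive definite symmetric matrices. A point $x\in X$ defines the inner product $v^Tx^{-1}w$ on $\R^n$, and thereby a decomposition $\fg=\fk_x\oplus\fp_x$ of the Lie algebra of $G$ into skew and symmetric elements.

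For a smooth metric $g$ on $M$, a map $f\colon\tM\to X$ is harmonic if
\begin{equation}\label{eq:harmonic}
\Delta_gf=\tr_g(df\,f^{-1}df),
\end{equation}
where $\Delta_g=\tr_g\nabla d$ acts on the matrix entries. We write $\Harm(g,\rho)$ for the set of harmonic maps with $f(\gamma m)=\rho(\gamma)\cdot f(m)$ for all $\gamma\in\Gamma$ and $m\in\tM$. We call $\rho$ reductive if $\R^n$ is a semisimple $\Gamma$-module, or equivalently if $\rho(\Gamma)$ has reductive Zariski closure.

\begin{proposition}[\cite{Corlette}, see also \cite{Donaldson,Labourie}]\label{prop:corlette}
The set $\Harm(g,\rho)$ is non-empty if and only if $\rho$ is reductive.
\end{proposition}

We fix $m_0\in\tM$ and denote by $\fz(\rho)\subset\fg$ the Lie algebra of the centraliser of $\rho(\Gamma)$. The following lemma is well known. We recall its proof in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:unique}
Let $f\in\Harm(g,\rho)$ and $x=f(m_0)$. Then $f$ minimises the energy among $\rho$-equivariant maps, we have $\fz(\rho)=(\fz(\rho)\cap\fk_x)\oplus(\fz(\rho)\cap\fp_x)$, and $z\mapsto\exp(z)\cdot f$ is a bijection from $\fz(\rho)\cap\fp_x$ onto $\Harm(g,\rho)$.
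\end{lemma}

Evaluation at $m_0$ therefore identifies $\Harm(g,\rho)$ with a complete totally geodesic submanifold of $X$. For any $\rho$ let $h(\rho)$ be the largest dimension of a subspace of $\fz(\rho)$ on which $a\mapsto\tr(a^2)$ is positive definite. If $\rho$ is reductive, then $h(\rho)=\dim\Harm(g,\rho)$, and $h(\rho)=0$ if and only if the centraliser is compact.

\subsection{Families of representations and metrics}
Let $T$ be a real analytic manifold. A family of representations $(\rho_t)_{t\in T}$ is real analytic if $t\mapsto\rho_t(\gamma)$ is real analytic for each $\gamma$. A family of smooth metrics $(g_t)_{t\in T}$ is real analytic if it is so as a map into the $C^k$ metrics for every $k$. This includes the families of metrics used in \cite{Slegers}. From now on $(g_t,\rho_t)_{t\in T}$ denotes a real analytic family, and we abbreviate $\Harm(g_t,\rho_t)$ to $\Harm(t)$.

If $T$ is an interval around $0$, then Taylor expansion of $\rho_t$ gives an action of $\Gamma$ on $R_k^n$, where $R_k=\R[t]/(t^k)$.

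\begin{definition}\label{def:jets}
A curve $(\rho_t)_t$ is completely reducible modulo $t^k$ if every $\Gamma$-invariant free $R_k$-submodule of $R_k^n$ has a $\Gamma$-invariant complementary submodule. It has completely reducible jets at $0$ if this holds for all $k\geq1$.
\end{definition}

Let $S\neq\emptyset$ be a finite generating set of $\Gamma$. The way in which the centraliser jumps is recorded by the maps
\[
\delta_t\colon\fg\to\fg^S,\qquad\delta_ta=(\Ad\rho_t(\gamma)a-a)_{\gamma\in S}.
\]

\begin{definition}\label{def:monomial}
A family $(\rho_t)_{t\in T}$ is monomial at a point if there are coordinates centred at that point, and bases $(a_i(t))$ of $\fg$ and $(b_i(t))$ of $\fg^S$ depending real analytically on $t$, such that
\[
\delta_ta_i(t)=e_i(t)b_i(t)\qquad(1\leq i\leq\dim\fg),
\]
where each $e_i$ is zero or a monomial with coefficient $1$, and $e_i$ divides $e_{i+1}$.
\end{definition}

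By the Smith normal form, a curve is monomial at every point.

\subsection{Mapping spaces}
A family of matrix valued maps $F(t)$ on $\tM$ is called real analytic if
\[
t\mapsto F(t)\vert_{\overline\Omega}\in C^{k,\alpha}(\overline\Omega,\R^{n\times n})
\]
is real analytic for all bounded smooth domains $\Omega\subset\tM$, all $k$ and all $0<\alpha<1$. This property is preserved under composition with real analytic maps, by the $\Omega$-lemma of \cite{Slegers}. In particular it does not depend on the coordinates used on $X$. A \emph{family of harmonic maps} is a choice of $F(t)\in\Harm(t)$ for each $t$. We call it continuous if $t\mapsto F(t)(m_0)$ is continuous.

For a family of harmonic maps it suffices to check real analyticity for $k=2$ and one $\alpha$. Indeed, suppose that it holds for some $k\geq2$, and let $\psi$ be a cut-off function supported in a small ball. By \eqref{eq:harmonic}, $\Delta_{g_t}(\psi F(t))$ is real analytic in $C^{k-1,\alpha}$. The inverse $C^{k-1,\alpha}\to C^{k+1,\alpha}$ of the Dirichlet Laplacian of the ball is real analytic in $t$. Hence $\psi F(t)$ is real analytic in $C^{k+1,\alpha}$.

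\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $(g_t,\rho_t)_t$ be a real analytic family over an interval around $0$. The following are equivalent.
\begin{enumerate}
\item There is a real analytic family of harmonic maps $F$ over a neighbourhood of $0$.
\item There are $t_\nu\to0$, $t_\nu\neq0$, and $f_\nu\in\Harm(t_\nu)$ such that the sequence $f_\nu(m_0)$ is bounded in $X$.
\item The curve $(\rho_t)_t$ has completely reducible jets at $0$.
\end{enumerate}
If $f_\nu(m_0)\to x$ in \textup{(ii)}, then $F$ can be chosen with $F(0)(m_0)=x$.
\end{theorem}

\begin{remark}\label{rem:finite}
Condition (iii) is finite. Regard the $\rho_t$ as representations in $\GL(n,\R)$ and let $\ell$ be the largest degree of a non-zero $e_i$ in Definition~\ref{def:monomial} (with $\ell=0$ if there is none). Then it is enough to check complete reducibility modulo $t^k$ for $k\leq\ell+1$. To see this, let $k>\ell+1$ and let $W\subset R_k^n$ be free and invariant. There is a matrix $p(t)$ commuting with $\rho_t$ modulo $t^{\ell+1}$ such that $p(0)$ is a projection onto $W\bmod t$. By the choice of $\ell$ there is a real analytic $p'(t)$ commuting with $\rho_t$ exactly, with $p'(0)=p(0)$. The spectral subspace of $p'(t)$ for the eigenvalues near $0$ reduces to an invariant complement of $W$.
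\end{remark}

By a \emph{modification} of $T$ we mean a proper surjective real analytic map of manifolds $\sigma\colon T'\to T$ which, over each relatively compact open set, is a finite composition of blow-ups with smooth nowhere dense centres.

\begin{theorem}\label{thm:several}
For a real analytic family $(g_t,\rho_t)_{t\in T}$ the following are equivalent.
\begin{enumerate}
\item There is a family of harmonic maps $F$ over $T$ for which $t\mapsto F(t)(m_0)$ is locally bounded.
\item For every real analytic arc $c\colon(-1,1)\to T$ the curve $(\rho_{c(s)})_s$ has completely reducible jets at $0$.
\item There is a modification $\sigma\colon T'\to T$ such that $(g_{\sigma(t)},\rho_{\sigma(t)})_{t\in T'}$ has a real analytic family of harmonic maps over all of $T'$.
\end{enumerate}
The modification can be chosen independently of the metrics. If $(\rho_t)_t$ is monomial at every point, for instance if $\dim T=1$, one can take $\sigma=\id$.
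\end{theorem}

In the situation of Theorem~\ref{thm:main} it may happen that only some elements of $\Harm(0)$ lie on a real analytic family. The next result says when all of them do.

\begin{theorem}\label{thm:persist}
Let $(g_t,\rho_t)_t$ be a real analytic family over a ball around $0\in\R^d$, with $\rho_0$ reductive. The following are equivalent.
\begin{enumerate}
\item $h(\rho_t)=h(\rho_0)$ for all $t$ near $0$.
\item Every $f_0\in\Harm(0)$ extends to a real analytic family of harmonic maps near $0$.
\item Every $f_0\in\Harm(0)$ extends to a continuous family of harmonic maps near $0$.
\end{enumerate}
If the centraliser of $\rho_0$ is compact, then these conditions hold and the family is unique.
\end{theorem}

The hypotheses of \cite{Slegers} imply $h(\rho_0)=0$, so the main theorem of that paper falls under the last assertion. That assertion by itself needs only the implicit function theorem, as in the works cited in the introduction.

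\subsubsection{Arbitrary reductive representations}
Up to conjugation and a change of parameter, the criterion is always satisfied.

\begin{corollary}\label{cor:general}
\leavevmode
\begin{enumerate}
\item Let $(g_t,\rho_t)_t$ be a real analytic family over an interval around $0$, with $\rho_t$ reductive for small $t>0$. There are an integer $N\geq1$ and a real analytic curve $(\rho'_s)_s$ such that $\rho'_s$ is conjugate to $\rho_{s^N}$ for small $s>0$ and $(g_{s^N},\rho'_s)_s$ has a real analytic family of harmonic maps near $0$. In particular, for small $t>0$ the energy and the pull-back metric of the maps in $\Harm(t)$ are convergent power series in $t^{1/N}$.
\item There is a real analytic family $(\rho_z)_{z\in Z}$ with the following two properties. For each compact $C\subset\Hom(\Gamma,G)$ there is a compact $Z_C\subset Z$ such that every reductive representation in $C$ is conjugate to some $\rho_z$ with $z\in Z_C$. For each real analytic family of metrics $(g_t)_{t\in T}$, the family $(g_t,\rho_z)$ has a real analytic family of harmonic maps over $T\times Z$.
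\end{enumerate}
\end{corollary}

\subsubsection{Sharpness}
Let $G=\SL(2,\R)$ and $B=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The first example is a flat analogue of the examples in \cite{AR2}.

\begin{example}
Let $M=S^1$ and $\ell\geq1$, and let $\rho_t$ send a generator to $\exp(t^\ell(B+t^2B^T))$. Every $\rho_t$ is reductive. For $t\neq0$ the harmonic maps parametrise the geodesic with end points $\pm1/t$ in the upper half plane, so they escape to infinity. The curve is trivial modulo $t^\ell$. Modulo $t^{\ell+1}$ the generator acts by $1+t^\ell B$, and the first coordinate line has no invariant complement. The non-zero $e_i$ are equal to $t^\ell$, so the bound in Remark~\ref{rem:finite} is sharp.
\end{example}

\begin{proposition}\label{prop:example}
Let $M$ be the closed oriented surface of genus two. There are a real analytic family of reductive representations $(\rho_t)_t$ over a disc around $0\in\R^2$ and metrics $g,g'$ on $M$ such that $(g,\rho_t)_t$ has a real analytic family of harmonic maps, while $(g',\rho_t)_t$ has no continuous family of harmonic maps over any neighbourhood of $0$.
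\end{proposition}

The family $(g',\rho_t)_t$ satisfies the conditions of Theorem~\ref{thm:several}, since these do not depend on the metric. So the modification in that theorem cannot be omitted.

\section{Proof of the main result}\label{sec:proof}

The proof has two independent parts. Proposition~\ref{prop:analytic} turns a sequence of sufficiently accurate approximate solutions into a real analytic family of exact ones. The linearised equation is degenerate, and we apply the implicit function theorem repeatedly, once for each of the monomials in Definition~\ref{def:monomial}. Proposition~\ref{prop:formal} produces approximate solutions of every order from complete reducibility of the jets. In both parts the key is identity \eqref{eq:projection} below. It shows that the tension field, tested against an almost parallel projection, is small to \emph{second} order.

We work near a point $0\in T$. As in \cite{Slegers}, the first step is to move the problem to a fixed space by deformation maps. Ours are defined on $\tM$ instead of $X$, which is why no properness is needed. Fix $\chi\in C_c^\infty(\tM)$ with $\sum_{\gamma}\chi(\gamma^{-1}m)=1$.

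\begin{lemma}\label{lem:deformation}
For $t$ near $0$ there is a real analytic family of maps $\Phi_t\colon\tM\to G$ with $\Phi_0=1$ and $\Phi_t(\gamma m)=\rho_t(\gamma)\Phi_t(m)\rho_0(\gamma)^{-1}$.
\end{lemma}
\begin{proof}
The maps $\Sigma_t(m)=\sum_\gamma\chi(\gamma^{-1}m)\rho_t(\gamma)\rho_0(\gamma)^{-1}$ have these properties, except that they need not take values in $G$. Let $\mathfrak m$ be the orthogonal complement of $\fg$ in $\R^{n\times n}$ for the form $\tr(ab)$. It is invariant under conjugation by $G$. A matrix $A$ near $1$ can be written uniquely as $A=r(A)(1+b)$ with $r(A)\in G$ near $1$ and $b\in\mathfrak m$ near $0$, and $r$ is real analytic. By uniqueness, $r(c_1Ac_2^{-1})=c_1r(A)c_2^{-1}$ when $c_1,c_2$ lie in a fixed compact subset of $G$ and $A$ and $c_1c_2^{-1}$ are close enough to $1$.

Put $\Phi_t=r\circ\Sigma_t$ on a bounded open set $\Omega$ with $\Gamma\Omega=\tM$. Only finitely many translates of $\Omega$ meet $\Omega$. So for small $t$ the required relation holds whenever $m,\gamma m\in\Omega$, and we use it to extend $\Phi_t$ to $\tM$.
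\end{proof}

Next we recall the description of harmonic maps by connections. Let $E$ be a Euclidean vector bundle over $(M,g)$. We give $\End E$ the trace inner product, and write $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ for the $L^2$ product and norm. A connection $D$ on $E$, not necessarily flat, is uniquely a sum $D=\nabla+\Psi$ of a metric connection and a $1$-form with values in the symmetric endomorphisms. We put
\[
\cE(D)=\tfrac12\norm{\Psi}^2,\qquad\mu(D)=\nabla^*\Psi.
\]
For a section $\eta$ of $\End E$ we write $D\eta=\nabla\eta+[\Psi,\eta]$ for its covariant derivative. Automorphisms of $E$ act on connections by $u\cdot D=u\circ D\circ u^{-1}=D-(Du)u^{-1}$, and $(u\cdot D)(u\eta u^{-1})=u(D\eta)u^{-1}$. The following identities are standard (compare \cite{Corlette}).

\begin{lemma}\label{lem:identities}
Let $\eta,\xi,\kappa,\pi$ be sections of $\End E$, with $\xi$ symmetric, $\kappa$ skew and $\pi$ an orthogonal projection, and let $A$ be an $\End E$-valued $1$-form. Then
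\begin{align}
\inner{\mu(D)}{\eta}&=\inner{\Psi}{D\eta},\label{eq:parallel}\\
\inner{\mu(D+A)}{\xi}&=\inner{\mu(D)}{\xi}+\inner{A}{D\xi}+\tfrac12\inner{A}{[A,\xi]},\label{eq:variation}\\
\inner{D\xi}{D\kappa}&=\inner{\mu(D)}{[\kappa,\xi]},\label{eq:skew}\\
\cE(e^\xi\cdot D)&=\cE(D)-\inner{\mu(D)}{\xi}+\int_0^1(1-s)\norm{e^{s\ad\xi}D\xi}^2\,ds,\label{eq:convex}\\
2\inner{\mu(D)}{\pi}&=\norm{(1-\pi)D\pi}^2-\norm{\pi D\pi}^2.\label{eq:projection}
\end{align}
\end{lemma}
\begin{proof}
We use that $\ad\xi$ is self-adjoint and $\ad\kappa$ is skew-adjoint. Identity \eqref{eq:parallel} holds because $\inner{\Psi}{[\Psi,\eta]}=0$. If $A^+,A^-$ are the symmetric and skew parts of $A$, the left side of \eqref{eq:variation} is $\inner{\Psi+A^+}{\nabla\xi+[A^-,\xi]}$, which expands to the right side. Both sides of \eqref{eq:skew} equal $\inner{\nabla\xi}{[\Psi,\kappa]}+\inner{[\Psi,\xi]}{\nabla\kappa}$.

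The path $D^s=e^{s\xi}\cdot D$ has derivative $-D^s\xi=-e^{s\ad\xi}D\xi$. So $\cE(D^s)$ has first derivative $-\inner{\mu(D^s)}{\xi}$ and, by \eqref{eq:variation}, second derivative $\norm{D^s\xi}^2$. Taylor's formula gives \eqref{eq:convex}.

Finally, $D\pi$ and $\nabla\pi$ are off-diagonal with respect to $\pi$, and $(\ad\pi)^2$ is the projection onto the off-diagonal part. Hence the right side of \eqref{eq:projection} equals
\[
\inner{D\pi}{[D\pi,\pi]}=2\inner{\nabla\pi}{[[\Psi,\pi],\pi]}=2\inner{\nabla\pi}{\Psi}.\qedhere
\]
\end{proof}

Now let $f_0\colon\tM\to X$ be a smooth $\rho_0$-equivariant map, which we call the \emph{reference map}. It defines a Euclidean metric on $E=\tM\times_{\rho_0}\R^n$. Let $\fg_E\subset\End E$ be the subbundle with fibre $\fg$ and $\fp_E$ its symmetric part. We view sections as equivariant functions on $\tM$. The connections $D_t=\Phi_t^{-1}\circ d\circ\Phi_t$ on $E$ are flat with monodromy $\rho_t$.

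Every $\rho_t$-equivariant map is of the form
\begin{equation}\label{eq:chart}
f=\Phi_te^{-\xi}\cdot f_0
\end{equation}
for a unique section $\xi$ of $\fp_E$. The map $\Phi_te^{-\xi}$ identifies $(E,e^\xi\cdot D_t)$ isometrically with the flat bundle of $\rho_t$ carrying the metric given by $f$, for which $\Psi=\frac12df\,f^{-1}$. So, up to constant factors, $\cE(e^\xi\cdot D_t)$ is the energy of $f$ and
\[
\mu(t,\xi):=\mu(e^\xi\cdot D_t)
\]
corresponds to its tension field. Here and below, quantities attached to the parameter $t$ are computed with $g_t$. The map $\mu$ is real analytic from a neighbourhood of $(0,0)$ in $T\times C^{2,\alpha}(\fp_E)$ to $C^{0,\alpha}(\fp_E)$.

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Take $f$ as reference map, so that $\mu(D_0)=0$. The parallel sections of $\fg_E$ are the constant functions with value in $\fz(\rho)$. By \eqref{eq:skew} their symmetric and skew parts are parallel. By \eqref{eq:convex} we have $\cE(e^\xi\cdot D_0)\geq\cE(D_0)$, with equality exactly when $D_0\xi=0$.
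\end{proof}

We also need the standard compactness property (compare \cite[Section 2]{Spinaci}).

\begin{lemma}\label{lem:compact}
For $t$ in a compact subset of $T$ the maps in $\Harm(t)$ are uniformly Lipschitz. If $t_\nu\to t$, $f_\nu\in\Harm(t_\nu)$ and $f_\nu(m_0)$ is bounded, then a subsequence converges smoothly on compact sets to an element of $\Harm(t)$.
\end{lemma}
\begin{proof}
Comparison with the maps $\Phi_t\cdot f_0$ bounds the energy of the harmonic maps locally in $t$. Since $X$ has non-positive curvature, the energy density of a harmonic map is bounded by a multiple of its energy (\cite{EellsSampson}), with a constant that is locally uniform in the metric. This gives the Lipschitz bound. The rest follows from interior elliptic estimates for \eqref{eq:harmonic}.
\end{proof}

Suppose that $f_0$ is harmonic. Let $P$ be the space of $D_0$-parallel sections of $\fp_E$, which has dimension $h(\rho_0)$, and let $\Pi$ be the $L^2(g_0)$-orthogonal projection onto $P$. The next lemma is the usual Lyapunov--Schmidt reduction.

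\begin{lemma}\label{lem:reduction}
There is a real analytic germ $\Xi\colon(T\times P,0)\to(C^{2,\alpha}(\fp_E),0)$ with $\Pi\,\Xi(t,x)=x$ and $\mu(t,\Xi(t,x))\in P$. For $(t,\xi)$ near $(0,0)$ it satisfies
\[
\norm{\xi-\Xi(t,\Pi\xi)}_{C^{2,\alpha}}\leq C\norm{(1-\Pi)\mu(t,\xi)}_{C^{0,\alpha}}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:skew} the self-adjoint elliptic operator $D_0^*D_0$ preserves the sections of $\fp_E$, and on these its kernel is $P$. By \eqref{eq:variation} we have $\partial_\xi\mu(0,0)=-D_0^*D_0$. The real analytic inverse function theorem therefore applies at $(0,0)$ to
\[
(t,\xi)\mapsto(t,\Pi\xi,(1-\Pi)\mu(t,\xi)).
\]
Let $(t,\Xi(t,x))$ be the preimage of $(t,x,0)$. The estimate holds because the inverse is locally Lipschitz.
\end{proof}

We come to the first main step. Assume that the family is monomial at $0$. Let $\epsilon_1,\dots,\epsilon_q$ be the distinct non-constant monomials among the $e_i$, ordered so that each divides the next, and put $\epsilon_0=1$ and $\epsilon_{q+1}=0$.

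\begin{proposition}\label{prop:analytic}
Suppose there are $t_\nu\to0$ with $\epsilon_q(t_\nu)\neq0$, and $\xi_\nu\to0$ in $C^{2,\alpha}(\fp_E)$, such that
\[
\norm{\mu(t_\nu,\xi_\nu)}_{C^{0,\alpha}}=o(\epsilon_q(t_\nu)^2).
\]
Then the reference map $f_0$ extends to a real analytic family of harmonic maps over a neighbourhood of $0$ in $T$.
\end{proposition}

The hypothesis gives $\mu(0,0)=0$, so $f_0$ is harmonic. For $1\leq j\leq q+1$ let $\fz_j$ be the span of those $a_i(0)$ for which $e_i$ is a multiple of $\epsilon_j$. Then $\fz(\rho_0)=\fz_1\supset\dots\supset\fz_{q+1}$. We regard these as spaces of $D_0$-parallel sections, put $P_j=P\cap\fz_j$, and let $\Pi_j$ be the $L^2(g_0)$-orthogonal projection onto $P_j$. Note that $P_1=P$. The proof needs two lemmas.

\begin{lemma}\label{lem:scales}
\leavevmode
\begin{enumerate}
\item Let $1\leq j\leq q+1$. For $a\in\fz_j$ there are smooth sections $\eta_t(a)$ of $\fg_E$, linear in $a$, such that $\eta_t(a)\to a$ uniformly as $t\to0$ and $\norm{D_t\eta_t(a)}\leq C\abs{\epsilon_j(t)}\,\norm{a}$.
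\item Let $1\leq j\leq q$. If $C^1$ sections $\eta_\nu$ of $\fg_E$ converge uniformly to $\eta$ and $\norm{D_{t_\nu}\eta_\nu}=o(\epsilon_j(t_\nu))$, then $\eta\in\fz_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $\Phi_t$ turns sections $\eta$ of $\fg_E$ into $\Ad\rho_t$-equivariant functions $\widetilde\eta\colon\tM\to\fg$, and turns $D_t$ into $d$.

(i) It suffices to treat $a=a_i(0)$ with $e_i$ a multiple of $\epsilon_j$. Put
\begin{align*}
\widetilde\eta_t(m)&=\sum_\gamma\chi(\gamma^{-1}m)\Ad\rho_t(\gamma)a_i(t)\\
&=a_i(t)+\sum_\gamma\chi(\gamma^{-1}m)\bigl(\Ad\rho_t(\gamma)a_i(t)-a_i(t)\bigr).
\end{align*}
Writing $\gamma$ as a word in $S$ we see that each bracket is $O(\abs{\delta_ta_i(t)})=O(\abs{\epsilon_j(t)})$. Only finitely many $\gamma$ contribute on a compact set, which gives the estimate.

(ii) Let $c_\nu\in\fg$ be the mean of $\widetilde\eta_\nu$ over a fixed ball $U\subset\tM$. The mean over $\gamma U$ is $\Ad\rho_{t_\nu}(\gamma)c_\nu$. Apply the Poincar\'e inequality on bounded connected domains containing $U$ and all $\gamma U$ with $\gamma\in S$. It shows that $\eta$ is the constant $\lim c_\nu$ and that $\delta_{t_\nu}c_\nu=o(\epsilon_j(t_\nu))$. If $c_\nu=\sum_ic_{\nu i}a_i(t_\nu)$, this means $c_{\nu i}e_i(t_\nu)=o(\epsilon_j(t_\nu))$ for all $i$. So $c_{\nu i}\to0$ whenever $e_i$ divides $\epsilon_j$. The other $e_i$ are multiples of $\epsilon_{j+1}$.
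\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $1\leq j\leq q+1$. If $(t,\xi)$ is close to $(0,0)$ and $\mu(t,\xi)\in P_j$, then $\norm{\mu(t,\xi)}\leq C\epsilon_j(t)^2$.
\end{lemma}
\begin{proof}
Put $D=e^\xi\cdot D_t$ and $\mu=\mu(D)$, and assume $\mu\neq0$. Being $D_0$-parallel, $\mu$ has constant eigenvalues. Its trace vanishes, by \eqref{eq:parallel} with $\eta=\id$. Let $\lambda>0$ be its largest eigenvalue and $a=\mu/\lambda$. The eigenvalues of $a$ lie in $[-n,1]$, and one of the intervals $(i/n,(i+1)/n)$ with $0\leq i<n$ contains none of them. Let $\mathcal C$ be the circle whose diameter joins the midpoint of that interval to $2$. Its distance to the spectrum of $a$ is at least $1/(2n)$. The spectral projection $\pi_a$ of $a$ for the eigenvalues inside $\mathcal C$ satisfies $\tr(a\pi_a)\geq1$.

Let $\eta=e^\xi\eta_t(a)e^{-\xi}$, let $p$ be the spectral projection of $\eta$ obtained by integrating $(z-\eta)^{-1}$ over $\mathcal C$, and let $\pi$ be the orthogonal projection onto the image of $p$. As $(t,\xi)\to(0,0)$, the differences $\eta-a$, $p-\pi_a$ and $\pi-\pi_a$ tend to zero, uniformly on $M$ and in $a$. The formula
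\begin{equation}\label{eq:resolvent}
D\bigl((z-\eta)^{-1}\bigr)=(z-\eta)^{-1}(D\eta)(z-\eta)^{-1}
\end{equation}
and Lemma~\ref{lem:scales}(i) give $\norm{Dp}\leq C\abs{\epsilon_j(t)}$. Differentiating $\pi=p\pi$ and using $(1-\pi)p=0$ we find $(1-\pi)D\pi=(1-\pi)(Dp)\pi$. So, by \eqref{eq:projection},
\[
\lambda\vol(M,g_t)\leq2\inner{\mu}{\pi}\leq\norm{Dp}^2\leq C\epsilon_j(t)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
For $j=1,\dots,q+1$ we construct real analytic germs $\Xi_j\colon(T\times P_j,0)\to(C^{2,\alpha}(\fp_E),0)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Pi_j\Xi_j(t,x)=x$.
\item $\mu(t,\Xi_j(t,x))\in P_j$.
\item $\mu(t_\nu,\Xi_j(t_\nu,x_\nu))=o(\epsilon_q(t_\nu)^2)$ for some sequence $x_\nu\to0$ in $P_j$.
\end{enumerate}
Since $\epsilon_{q+1}=0$, Lemma~\ref{lem:quadratic} then gives $\mu(t,\Xi_{q+1}(t,0))=0$, and \eqref{eq:chart} yields the required family.

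For $j=1$ we take $\Xi_1=\Xi$ and $x_\nu=\Pi\xi_\nu$, and use Lemma~\ref{lem:reduction}. Suppose that $\Xi_j$ has been constructed for some $j\leq q$. A real analytic function that is bounded by a constant times the modulus of a monomial is divisible by that monomial. So Lemma~\ref{lem:quadratic} gives
\[
\mu(t,\Xi_j(t,x))=\epsilon_j(t)^2\beta(t,x)
\]
with $\beta$ a real analytic germ with values in $P_j$. As $\epsilon_j$ divides $\epsilon_q$, property (c) implies $\beta(0,0)=0$. We claim that
\begin{equation}\label{eq:negative}
\inner{\partial_x\beta(0,0)v}{v}<0\qquad\text{for }v\in P_j\setminus P_{j+1}.
\end{equation}

Let $v\in P_j$ and put $u_\nu(r)=\exp\Xi_j(t_\nu,rv)$ and $D^\nu=u_\nu(0)\cdot D_{t_\nu}$. Write $u_\nu'(0)u_\nu(0)^{-1}=\theta_\nu+\kappa_\nu$ with $\theta_\nu$ symmetric and $\kappa_\nu$ skew. Then $u_\nu(0)\to1$, $\kappa_\nu\to0$ and $\theta_\nu\to\theta:=\partial_x\Xi_j(0,0)v$. By (a) we have $\Pi_j\theta=v$. The derivative of $u_\nu(r)\cdot D_{t_\nu}$ at $r=0$ is $-D^\nu(\theta_\nu+\kappa_\nu)$, so \eqref{eq:variation} and \eqref{eq:skew} give
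\[
\epsilon_j(t_\nu)^2\inner{\partial_x\beta(t_\nu,0)v}{\theta_\nu}
=-\norm{D^\nu\theta_\nu}^2-\epsilon_j(t_\nu)^2\inner{\beta(t_\nu,0)}{[\kappa_\nu,\theta_\nu]}.
\]
Dividing by $\epsilon_j(t_\nu)^2$ and passing to the limit we obtain
\[
\inner{\partial_x\beta(0,0)v}{v}=\inner{\partial_x\beta(0,0)v}{\theta}=-\lim_{\nu\to\infty}\frac{\norm{D^\nu\theta_\nu}^2}{\epsilon_j(t_\nu)^2}.
\]
If this limit is zero, then Lemma~\ref{lem:scales}(ii), applied to $u_\nu(0)^{-1}\theta_\nu u_\nu(0)$, shows that $\theta\in P_{j+1}$. Hence $v=\Pi_j\theta\in P_{j+1}$. This proves \eqref{eq:negative}.

By \eqref{eq:negative} the map $(t,x)\mapsto(t,\Pi_{j+1}x,(1-\Pi_{j+1})\beta(t,x))$ has injective derivative at $(0,0)$. Its domain and target have the same finite dimension, so it has a real analytic local inverse. Let $(t,\Theta(t,y))$ be the preimage of $(t,y,0)$ and put $\Xi_{j+1}(t,y)=\Xi_j(t,\Theta(t,y))$. Then (a) and (b) hold for $j+1$. For $y_\nu=\Pi_{j+1}x_\nu$ we have $\norm{\Theta(t_\nu,y_\nu)-x_\nu}\leq C\norm{\beta(t_\nu,x_\nu)}$. Hence $\norm{\beta(t_\nu,\Theta(t_\nu,y_\nu))}\leq C'\norm{\beta(t_\nu,x_\nu)}$, which gives (c).
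\end{proof}

We turn to the second main step. Here $t$ is a single real parameter and $E$ is any Euclidean vector bundle over $M$. Connections, sections and subbundles are germs at $t=0$ of families that are smooth in $(m,t)$, and a subscript $0$ denotes the value at $t=0$. A family of sections is $O(t^k)$ if it is $t^k$ times a smooth family, or equivalently if its $L^2$ norm is $O(\abs{t}^k)$. For the sake of an induction we allow connections that are not flat for $t\neq0$.

A subbundle with orthogonal projection $\pi$ is \emph{invariant modulo $t^k$} if $(1-\pi)D\pi=O(t^k)$. We call $D$ \emph{completely reducible modulo $t^k$} if every such subbundle has a complement that is also invariant modulo $t^k$. Equivalently, every such subbundle is the image of an idempotent $p$ with $Dp=O(t^k)$. This property is unchanged when $D$ is replaced by $u\cdot D$.

For the flat connections $D_t$ introduced above, this notion agrees with Definition~\ref{def:jets}. Indeed, $D$ induces a flat connection on $E\otimes R_k$ with monodromy $\rho_t\bmod t^k$. Invariant free submodules of $R_k^n$ correspond to parallel subbundles of $E\otimes R_k$ with free fibres. A basis of a free submodule stays linearly independent modulo $t$, as one sees by multiplying a relation by $t^{k-1}$. So a subbundle with free fibres is a graph over $W_0\otimes R_k$ for a subbundle $W_0\subset E$, and hence is the reduction of a smooth family of subbundles. It is parallel exactly when that family is invariant modulo $t^k$. Finally, a complement of a free submodule is free, since $R_k$ is local.

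\begin{definition}
Let $\cS_k$ be the real vector space of symmetric sections $\xi$ of $\End E$ with $D\xi=O(t^k)$. We call $D$ $k$-balanced if $\inner{\mu(D)}{\xi}=O(t^{2k+1})$ for all $\xi\in\cS_k$.
\end{definition}

Testing with $\xi=t^k\eta$ shows that a $k$-balanced connection has $\mu(D)=O(t^{k+1})$. By \eqref{eq:variation}, being $k$-balanced depends only on $D$ modulo $t^{k+1}$.

\begin{proposition}\label{prop:formal}
Let $k\geq0$. Suppose that $D_0$ is flat and that $D$ is completely reducible modulo $t^j$ for $1\leq j\leq k+1$. Then $u\cdot D$ is $k$-balanced for some smooth family $u$ of automorphisms of $E$.
\end{proposition}

We first isolate the step in which an order is gained.

\begin{lemma}\label{lem:gain}
Let $j\geq1$ and $\xi\in\cS_j$. Then $\xi_0$ has constant eigenvalues $c_1<\dots<c_r$. The spectral projection $\pi_i$ of $\xi$ for the eigenvalues near $c_i$ lies in $\cS_j$, and there is $\eta\in\cS_{j-1}$ with
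\[
\inner{\mu(D)}{\xi}=t\inner{\mu(D)}{\eta}+O(t^{2j}).
\]
\end{lemma}
\begin{proof}
The eigenvalues are constant because $D_0\xi_0=0$. We have $\pi_i\in\cS_j$ by \eqref{eq:resolvent}, and so $\inner{\mu(D)}{\pi_i}=O(t^{2j})$ by \eqref{eq:projection}. Define $\eta$ by $\xi=\sum_ic_i\pi_i+t\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
We use induction on $k$ and, for fixed $k$, on the rank of $E$. The case $k=0$ is Proposition~\ref{prop:corlette} for the general linear group. Let $k\geq1$.

Suppose first that some proper non-zero subbundle $W$ is invariant modulo $t^{k+1}$, and choose a complement $W'$ with the same property. After applying an automorphism we may assume that $W$ and $W'$ are orthogonal and independent of $t$. Then $D=D'\oplus D''+O(t^{k+1})$ for connections $D'$ on $W$ and $D''$ on $W'$. These satisfy the hypotheses, because an idempotent with image in $W$ restricts to $W$, and likewise for $W'$. By induction on the rank we may assume that both are $k$-balanced. Then $D'\oplus D''$ is $k$-balanced, since its $\mu$ is block diagonal, and hence so is $D$.

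From now on assume that there is no such $W$. By induction on $k$ we may assume that $D$ is $(k-1)$-balanced. We will minimise the coefficient of $t^{2k}$ in the energy.

\smallskip\noindent\emph{Step 1: the function to be minimised.}
By Lemma~\ref{lem:gain} with $j=k$,
\begin{equation}\label{eq:level}
\inner{\mu(D)}{\xi}=O(t^{2k})\qquad\text{for }\xi\in\cS_k.
\end{equation}
For $\xi\in\cS_k$ let $\lambda(\xi)$ be the coefficient of $t^{2k}$ in $\inner{\mu(D)}{\xi}$, and let $\partial\xi$ be the coefficient of $t^k$ in $D\xi$. If $\partial\xi=0$ then $\lambda(\xi)=0$, by \eqref{eq:level} and Lemma~\ref{lem:gain} with $j=k+1$. So $\lambda(\xi)$ is a linear function of $\partial\xi$. By \eqref{eq:convex},
\[
\cE(e^\xi\cdot D)=\cE(D)+t^{2k}\varphi(\xi)+O(t^{2k+1}),
\]
where
\[
\varphi(\xi)=-\lambda(\xi)+\int_0^1(1-s)\norm{e^{s\ad\xi_0}\partial\xi}^2\,ds
\]
depends only on the pair $(\xi_0,\partial\xi)$.

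\smallskip\noindent\emph{Step 2: reduction to finite dimensions.}
Write $\mu(D)=t^k\mu_k+O(t^{k+1})$. If $\eta$ is symmetric, independent of $t$ and $D_0$-parallel, then $t^{k-1}\eta\in\cS_k$, so $\inner{\mu_k}{\eta}=0$ by \eqref{eq:level}. The operator $L=D_0^*D_0$ preserves symmetric sections, by \eqref{eq:skew} and $\mu(D_0)=0$. So $\mu_k=L\zeta$ for a symmetric $\zeta$. We replace $D$ by
\[
e^{t^k\zeta}\cdot D=D-t^kD_0\zeta+O(t^{k+1}).
\]
This connection is still $(k-1)$-balanced, and we now use the notation of Step 1 for it. By \eqref{eq:variation} it satisfies $\mu(D)=O(t^{k+1})$. In particular $\lambda(t^k\eta)=0$ for all symmetric $\eta$.

Let $\xi\in\cS_k$. The coefficient of $t^k$ in \eqref{eq:skew} shows that $\inner{\partial\xi}{D_0\kappa}=0$ for all skew $\kappa$. Thus $D_0^*\partial\xi$ is symmetric, and it equals $L\eta$ for a symmetric $\eta$. We can therefore write
\[
\xi=\xi'+t^k\eta\qquad\text{with }\xi'\in\cS_k\text{ and }D_0^*\partial\xi'=0.
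\]
As $\ad\xi_0$ is self-adjoint and commutes with $D_0$, the forms $e^{s\ad\xi_0}\partial\xi'$ and $e^{s\ad\xi_0}D_0\eta$ are orthogonal. Hence $\varphi(\xi)\geq\varphi(\xi')$. Moreover $\varphi$ does not change when a multiple of the identity is added to $\xi$. So it suffices to minimise $\varphi$ on the vector space
\[
Q=\{(\xi_0,\partial\xi)\mid\xi\in\cS_k,\ \tr\xi_0=0,\ D_0^*\partial\xi=0\}.
\]
This space is finite dimensional. Indeed, if $\xi\in\cS_k$ vanishes to order exactly $i<k$, then its leading coefficient is $D_0$-parallel. So $\cS_k$ is finite dimensional modulo the sections $t^k\eta$. If $\xi=t^k\eta$ and $D_0^*\partial\xi=0$, then $\xi_0=0$ and $\partial\xi=D_0\eta_0=0$.

\smallskip\noindent\emph{Step 3: the minimum is attained.}
On $Q$ the function $\varphi$ is continuous, convex along rays from $0$, and zero at $0$. So the set $\{\varphi\leq0\}$ is closed and star-shaped. If it is compact, the minimum is attained. Otherwise it contains the ray through some $(\xi_0,\partial\xi)\neq0$, that is,
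\[
-r\lambda(\xi)+\int_0^r(r-s)\norm{e^{s\ad\xi_0}\partial\xi}^2\,ds\leq0\qquad\text{for all }r\geq0.
\]
Then $\partial\xi$ has no component in an eigenbundle of $\ad\xi_0$ with eigenvalue $\geq0$, for otherwise the integral would grow at least quadratically. In particular $\xi_0\neq0$. Since $\xi_0$ is traceless, it has at least two distinct eigenvalues.

Let $\pi\in\cS_k$ be the spectral projection of $\xi$ belonging to the smallest eigenvalue $c_1$ of $\xi_0$, as in Lemma~\ref{lem:gain}. On the block $(1-\pi_0)(\End E)\pi_0$ the eigenvalues of $\ad\xi_0$ are positive, so $(1-\pi_0)(\partial\xi)\pi_0=0$. Differentiating $[\xi,\pi]=0$ gives $[\partial\xi,\pi_0]+[\xi_0,\partial\pi]=0$. In the same block this reads
\[
(\xi_0-c_1)(1-\pi_0)(\partial\pi)\pi_0=0.
\]
Hence $(1-\pi)D\pi=(1-\pi)(D\pi)\pi=O(t^{k+1})$. The image of $\pi$ is thus a proper non-zero subbundle that is invariant modulo $t^{k+1}$, contrary to our assumption.

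\smallskip\noindent\emph{Step 4: a minimiser is balanced.}
Let $\hat\xi$ minimise $\varphi$ on $\cS_k$ and put $\hat D=e^{\hat\xi}\cdot D$. Since $\hat D=D+O(t^k)$, this connection is $(k-1)$-balanced and has the same space $\cS_k$. Let $\hat\lambda$ and $\hat\varphi$ be the functions attached to it in Step 1. For $\xi\in\cS_k$ and $r\in\R$ the product $e^{r\xi}e^{\hat\xi}$ is an orthogonal automorphism times $e^\zeta$, where
\[
\zeta=\tfrac12\log(e^{\hat\xi}e^{2r\xi}e^{\hat\xi}).
\]
By the Leibniz rule and \eqref{eq:resolvent} we have $\zeta\in\cS_k$. Orthogonal automorphisms preserve $\cE$, so $\hat\varphi(r\xi)=\varphi(\zeta)-\varphi(\hat\xi)\geq0$ for all $r$. Differentiating at $r=0$ gives $\hat\lambda(\xi)=0$. Thus $\hat D$ is $k$-balanced.
\end{proof}

The results of Section 2 now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)$\Rightarrow$(i). By Lemma~\ref{lem:compact} we may assume that the $f_\nu$ converge to some $f_0\in\Harm(0)$, which we take as reference map. Under \eqref{eq:chart} the $f_\nu$ correspond to sections $\xi_\nu\to0$ with $\mu(t_\nu,\xi_\nu)=0$. Curves are monomial, so Proposition~\ref{prop:analytic} gives (i) and the last assertion. The implication (i)$\Rightarrow$(ii) is clear.

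(i)$\Rightarrow$(iii). The family gives a smooth $\xi$ such that $D=e^\xi\cdot D_t$ has $\mu(D)=0$ for all small $t$. If $(1-\pi)D\pi=O(t^k)$, then $\pi D\pi=O(t^k)$ by \eqref{eq:projection}, and so $D\pi=O(t^k)$.

(iii)$\Rightarrow$(i). We first regard the $\rho_t$ as representations in $\GL(n,\R)$. Let $\epsilon_q=t^\ell$ be the last monomial for this group. Proposition~\ref{prop:formal} with $k=2\ell$ gives a smooth family of $\rho_t$-equivariant maps $f_t\colon\tM\to X_n$ whose tension fields are $O(t^{2\ell+1})$. Take the member $f_0$ of this family as reference map. Then $f_t$ corresponds to a smooth family $\xi_t$ with $\xi_0=0$ and $\mu(t,\xi_t)=O(t^{2\ell+1})$. By Proposition~\ref{prop:analytic} there is a real analytic family of harmonic maps into $X_n$.

We compose this family with the nearest point projection $X_n\to X$. This projection is real analytic, because the normal exponential map of $X$ is a real analytic diffeomorphism. It is also $G$-equivariant and $1$-Lipschitz. So the resulting maps are equivariant and minimise the energy, and hence are harmonic.
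\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
We may assume that $T$ is connected. Condition (iii) implies (i) because $\sigma$ is proper and surjective, and (i) implies (ii) by Theorem~\ref{thm:main}. Assume (ii).

We use Hironaka's principalisation theorem (see \cite[Theorem 1.10 and \S13]{BM97}): a non-zero sheaf of ideals on $T$ generated by finitely many real analytic functions becomes, after a modification, locally generated by a monomial in suitable coordinates. Let $I_r$ be the ideal generated by the $r\times r$ minors of $\delta_t$, and apply the theorem to the product of the non-zero $I_r$. In a local domain a factor of a non-zero principal ideal is principal. So each non-zero $I_r$ becomes locally generated by a monomial.

In particular, near a given point $I_1$ is generated by a single entry $e_1$ of $\delta_t$. If $e_1\neq0$, row and column operations bring $\delta_t$ into the form $e_1\cdot\mathrm{diag}(1,\delta'_t)$. Since $I_r(\delta_t)=e_1^rI_{r-1}(\delta'_t)$, we can repeat this with $\delta'_t$. Hence the pulled back family is monomial everywhere. It still satisfies (ii), so we may now assume that $(\rho_t)_t$ itself is monomial everywhere.

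Around a point of $T$ take coordinates as in Definition~\ref{def:monomial}. Theorem~\ref{thm:main} gives a real analytic family of harmonic maps along the arc $s\mapsto(s,\dots,s)$, and $\epsilon_q\neq0$ on this arc for $s\neq0$. So Proposition~\ref{prop:analytic} gives a real analytic family $f_t\in\Harm(t)$ over a neighbourhood of the point.

It remains to make these local families agree. Let $T^\circ$ be the dense open set on which $\delta_t$ has maximal rank, and put $x_t=f_t(m_0)$. The $a_i(t)$ with $e_i=0$ span a real analytic family of subspaces $\fz'_t\subset\fz(\rho_t)$, with equality on $T^\circ$. By Lemma~\ref{lem:unique} and continuity, each $\fz'_t$ is a subalgebra that is invariant under the Cartan involution at $x_t$. So $\mathfrak q_t=\fz'_t\cap\fp_{x_t}$ is a real analytic family of subspaces, and $z\mapsto\exp(z)\cdot x_t$ is a diffeomorphism from $\mathfrak q_t$ onto a complete totally geodesic submanifold of $X$. Therefore the real analytic function
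\[
z\mapsto\dist(o,\exp(z)\cdot x_t)^2
\]
has a unique critical point $z_t\in\mathfrak q_t$, and this is a non-degenerate minimum. By the implicit function theorem, $F(t)=\exp(z_t)\cdot f_t$ is a real analytic family of harmonic maps. For $t\in T^\circ$ it is the unique element of $\Harm(t)$ whose value at $m_0$ is closest to $o$. So the local families $F$ agree on $T^\circ$, and by continuity they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
Take any $f_0\in\Harm(0)$ as reference map and put $D'_t=e^{\Xi(t,0)}\cdot D_t$, so that $\mu(D'_t)\in P$. Let $Q_t$ be a space of $D'_t$-parallel sections of $\fg_E$, of dimension $h(\rho_t)$, on which $\tr(\eta^2)$ is positive definite.

For small $t$ no non-zero element of $Q_t$ is orthogonal to $P$. Otherwise a normalised subsequence would converge to a non-zero $D_0$-parallel section $\eta\perp P$ with $\tr(\eta^2)\geq0$. The symmetric part of $\eta$ lies in $P$ by Lemma~\ref{lem:unique}, so it vanishes. Then $\tr(\eta^2)<0$, a contradiction.

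It follows that $h(\rho_t)\leq h(\rho_0)$ near $0$, and that the pairing between $Q_t$ and $P$ is perfect when equality holds. By \eqref{eq:parallel} we have $\mu(D'_t)\perp Q_t$. So (i) implies $\mu(D'_t)=0$, which is (ii). Clearly (ii) implies (iii).

Assume (iii) and put $r=h(\rho_0)$. Choose $f^0,\dots,f^r\in\Harm(0)$ such that the geodesics from $f^0(m_0)$ to $f^1(m_0),\dots,f^r(m_0)$ have linearly independent initial vectors. This remains true for continuous extensions and small $t$. Hence $h(\rho_t)=\dim\Harm(t)\geq r$, which gives (i).

If the centraliser of $\rho_0$ is compact, then $h(\rho_t)\leq h(\rho_0)=0$. This gives both (i) and uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
We use two facts about subanalytic sets (see \cite{BM88}). A closed subanalytic set is the image of a real analytic manifold under a proper real analytic map (uniformisation). A point in the closure of a subanalytic set is the value at $0$ of a real analytic arc that lies in the set for positive parameters (curve selection).

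Fix a metric $g_*$ and let $\cM\subset\Hom(\Gamma,G)\subset G^S$ be the set of $\rho$ for which some $f\in\Harm(g_*,\rho)$ has $f(m_0)=o$. This $f$ is unique by Lemma~\ref{lem:unique}. We show that $\cM$ is closed and subanalytic. Uniformise $\Hom(\Gamma,G)$ by a manifold $Y$. It suffices to prove the claim for the preimage $\cM_Y$ of $\cM$ in $Y$. By Lemma~\ref{lem:compact} and uniqueness, $\cM_Y$ is closed and $f$ varies continuously on it, with all derivatives. Choose a point of $\cM_Y$ as origin and its map $f_0$ as reference map. By Lemma~\ref{lem:reduction}, a nearby $t$ lies in $\cM_Y$ exactly when the finitely many real analytic equations
\[
\mu(t,\Xi(t,x))=0,\qquad(\Phi_te^{-\Xi(t,x)}\cdot f_0)(m_0)=o
\]
have a solution $x$ in a fixed small closed ball of $P$. So $\cM_Y$ is subanalytic.

Every reductive $\rho$ is conjugate to some $\rho'\in\cM$. When $\rho$ ranges over a compact set, the Lipschitz bound of Lemma~\ref{lem:compact} bounds $\dist(o,\rho'(\gamma)\cdot o)$ for $\gamma\in S$. So $\rho'$ stays in a compact subset of $\cM$.

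(i) For small $\tau>0$ consider the set of $(t,\rho')\in(0,\tau)\times\cM$ with $\rho'$ conjugate to $\rho_t$. It is subanalytic, because conjugacy is a semialgebraic relation. By the previous paragraph its closure meets $\{t=0\}$. Curve selection gives a real analytic arc $(t(s),\rho'_s)$ with $t(0)=0$ that lies in this set for $s>0$. After reparametrising we have $t(s)=s^N$. By analytic continuation every $\rho'_s$ is a representation. Theorem~\ref{thm:main} for the metric $g_*$ shows that $(\rho'_s)_s$ has completely reducible jets. We apply the theorem again, with the metrics $g_{s^N}$.

(ii) Uniformise $\cM$, and let $Z$ be a modification of the resulting manifold over which the family is monomial everywhere. The map $Z\to\cM$ is proper and surjective, which gives the first property. By Theorem~\ref{thm:main} for the metric $g_*$, the jets along all arcs in $Z$ are completely reducible. The family over $T\times Z$ is also monomial everywhere, so Theorem~\ref{thm:several} gives the second property.
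\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Write $\Gamma=\langle\alpha_1,\beta_1,\alpha_2,\beta_2\mid[\alpha_1,\beta_1][\alpha_2,\beta_2]\rangle$ and put
\[
\rho_t(\beta_i)=1,\quad\rho_t(\alpha_1)=\exp(t_1B+t_2B^T),\quad\rho_t(\alpha_2)=\exp(-t_1B^T-t_2B).
\]
The half turn of the standard octagon gives an involution $\iota$ of $M$ that fixes the base point and exchanges $(\alpha_1,\beta_1)$ with $(\alpha_2,\beta_2)$. We lift it to an involution of $\tM$. For $J=B-B^T$ we have $JAJ^{-1}=-A^T$ on $\fg$, and hence $\rho_t\circ\iota_*=J\rho_tJ^{-1}$.

Let $g$ be $\iota$-invariant. Take $f_0\equiv o$ and choose $\chi$ invariant under $\iota$, so that $\Phi_t\circ\iota=J\Phi_tJ^{-1}$. Then $\mu(t,\cdot)$ commutes with the involution $\xi\mapsto J(\xi\circ\iota)J^{-1}$. This involution acts by $-1$ on $P$, which consists of constant sections. It fixes $\Xi(t,0)$, by the estimate in Lemma~\ref{lem:reduction}. So it fixes $\mu(t,\Xi(t,0))\in P$, which is therefore zero. This gives a real analytic family of harmonic maps over a disc, and in particular the $\rho_t$ are reductive there.

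For a metric $g'$ let $\omega_i$ be the harmonic $1$-form with period $1$ on $\alpha_i$ and period $0$ on the other generators, and put $q_{ij}=\inner{\omega_i}{\omega_j}$. Choose $g'$ with $q_{11}\neq q_{22}$. For instance, pull back $g$ by a high power of the Dehn twist along $\alpha_1$, which makes $q_{11}$ large and leaves $q_{22}$ unchanged.

Suppose there is a continuous family of harmonic maps for $g'$. Its value at $0$ is a constant map $x$, which we take as reference map. By Theorem~\ref{thm:main} there is a real analytic family through $x$ along each coordinate axis. This gives flat connections $d+sA+O(s^2)$ with $\mu=0$, where
\[
A=A_1\omega_1+A_2\omega_2+d\zeta,
\]
and $(A_1,A_2)$ is $(B,-B^T)$ for the first axis and $(B^T,-B)$ for the second. Apply \eqref{eq:variation} with $D=d$. The first order term shows that $d\zeta$ is skew with respect to $x$, so the symmetric part of $A$ is harmonic. For constant $\xi\in\fp_x$ the second order term gives $\inner{A}{[A,\xi]}=0$. This expression pairs the symmetric part of $A$ with the skew part, so $d\zeta$ does not contribute. We obtain
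\[
\sum_{i,j}q_{ij}\inner{A_i}{[A_j,\xi]}_x=0,
\]
where $\inner{\cdot}{\cdot}_x$ is the inner product on $\fg$ defined by $x$. Subtracting the equations for the two axes and dividing by $q_{11}-q_{22}$ gives
\[
\inner{B}{[B,\xi]}_x=\inner{B^T}{[B^T,\xi]}_x\qquad\text{for all }\xi\in\fp_x.
\]
Since $B$ is nilpotent, there is $\xi\in\fp_x$ with $[B,\xi]=B$. The self-adjoint operator $[\,\cdot\,,\xi]$ on $\fg$ then has the simple eigenvalues $1,0,-1$. As $B^T$ is not a multiple of $B$, we get $\abs{B}_x^2<\abs{B^T}_x^2$. Exchanging the roles of $B$ and $B^T$ gives the opposite inequality, a contradiction.
\end{proof}

\end{document}
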